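\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Pc}{{\mathcal P}}

\begin{document}

\title[Sharp mass thresholds for semi-relativistic SPS energy]{Sharp mass thresholds for the semi-relativistic Schr\"odinger-Poisson-Slater energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini, Ozawa and Visciglia proved that the energy
$$\frac12\|u\|_{H^{\frac12}}^2+\alpha\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dxdy-\beta\int|u|^{\frac83}dx$$
on $\R^3$ has ground states of every sufficiently small mass $\rho$. We show that, for $\alpha/\beta^3$ outside a compact subinterval of $(0,\infty)$, a single threshold separates existence from nonexistence. If $\alpha\le0.032\,\beta^3$, ground states exist if and only if $\rho$ is smaller than the collapse mass. If $\alpha/\beta^3$ is large, they exist if and only if $\rho$ is at most the first mass at which strict subadditivity fails. For all remaining $\alpha,\beta$ we locate the range of existence up to a universal factor. We also obtain the sharp threshold for the classical Schr\"odinger-Poisson-Slater energy. No symmetry is assumed.
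\end{abstract}

\maketitle

We ask for which masses $\rho>0$ there is a minimizer, or ground state, for
\begin{equation}\label{minim}
I^{\alpha,\beta}(\rho)=\inf\Big\{\mathcal E^{\alpha,\beta}(u):\ u\in H^{\frac12}(\R^3),\ \int|u|^2dx=\rho\Big\}.
\end{equation}
Here $\alpha,\beta>0$ and
$$\mathcal E^{\alpha,\beta}(u)=\tfrac12\|u\|^2_{H^{\frac12}}+\alpha D(u)-\beta X(u),$$
$$D(u)=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dxdy,\qquad X(u)=\int|u|^{\frac83}dx.$$
We write $M(u)=\int|u|^2$, $\|u\|^2_{H^{1/2}}=\langle u,\sqrt{1-\Delta}\,u\rangle$ and $\|u\|^2_{\dot H^{1/2}}=\langle u,\sqrt{-\Delta}\,u\rangle$. The Fourier transform has kernel $(2\pi)^{-3/2}e^{-ix\cdot\xi}$. (With the kernel $e^{-2\pi ix\cdot\xi}$ of \cite{BOV}, replace $\alpha,\beta$ by $2\pi\alpha,2\pi\beta$ in our statements.) We denote by $\tilde{\mathcal E}^{\alpha,\beta}$ the energy with $\dot H^{1/2}$ in place of $H^{1/2}$.

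Problem \eqref{minim} was introduced by Bellazzini, Ozawa and Visciglia \cite{BOV}. They showed that $I^{\alpha,\beta}$ is finite at all masses exactly when $\alpha/\beta^3$ is at least a certain positive constant. Their main theorem states that for $\rho$ below an unspecified $\bar\rho(\alpha,\beta)$ the problem is \emph{compact}: every minimizing sequence converges in the energy space, up to a subsequence and translations. As $\rho$ grows, compactness can be lost in two ways:
\begin{itemize}
\item (collapse) the mass concentrates at a point, which becomes possible at
$$\rho_*=\inf\{M(u):\ u\in H^{\frac12}\setminus\{0\},\ \tilde{\mathcal E}^{\alpha,\beta}(u)\le0\}\in(0,\infty];$$
\item (splitting) the strict subadditivity condition of Lions \cite{Li} fails, that is, $I^{\alpha,\beta}(\rho)=I^{\alpha,\beta}(h)+I^{\alpha,\beta}(\rho-h)$ for some $h\in(0,\rho)$.
\end{itemize}
The main difficulty is that splitting at one mass does not by itself exclude ground states of larger mass and different shape. Rearrangement gives no control on the shape, since it increases $D$.

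We know of no later work that enlarges the range in \cite{BOV}. For the classical energy
\begin{equation}\label{class}
E_0(m)=\inf\Big\{\int|\nabla u|^2+D(u)-X(u):\ u\in H^1(\R^3),\ M(u)=m\Big\},
\end{equation}
whose coefficients have been scaled out, existence at small mass is due to S\'anchez and Soler \cite{SS}. See \cite{BS} for other exponents and \cite{CDSS} for a survey with open problems. Nonexistence at large mass was proved for the Thomas-Fermi-Dirac-von Weizs\"acker energy in \cite{LO,FNV}. For the liquid drop model, the gap between the existence range of \cite{FN} and the nonexistence range of \cite{FKN} was closed only recently, by Chodosh and Gianocca \cite{CG}, using geometric arguments.

Our first result covers the case in which collapse comes first.

\begin{thm}\label{A}
Let $\alpha,\beta>0$ and $\rho_0=0.055\,(\beta/\alpha)^{3/2}$. Problem \eqref{minim} is compact for $0<\rho<\min\{\rho_*,\rho_0\}$.

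Suppose that $\rho_*<\rho_0$, which holds whenever $\alpha\le0.032\,\beta^3$. Then a minimizer exists if and only if $\rho<\rho_*$. Moreover $I^{\alpha,\beta}(\rho_*)=0$, and $I^{\alpha,\beta}(\rho)=-\infty$ for $\rho>\rho_*$.
\end{thm}

If instead $\rho_*\ge\rho_0$, the range $\rho<\rho_0$ is optimal up to a universal factor.

\begin{thm}\label{B}
There is a universal constant $\bar m$ such that, for all $\alpha,\beta>0$, problem \eqref{minim} has no minimizer when $\rho\ge\bar m\,(\beta/\alpha)^{3/2}$.
\end{thm}

The last two results show that ground states do not reappear after the first splitting. The classical problem is the limit of \eqref{minim} as $\alpha/\beta^3\to\infty$, so we treat it first.

\begin{thm}\label{C}
There is $m_c\in[0.055,\infty)$ such that \eqref{class} has a minimizer if and only if $m\le m_c$. The problem is compact if and only if $m<m_c$.
\end{thm}

\begin{thm}\label{Dthm}
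There is $\kappa_0<\infty$ with the following property. If $\alpha\ge\kappa_0\beta^3$, there is $\rho_c\in(0,\infty)$ such that \eqref{minim} has a minimizer if and only if $\rho\le\rho_c$, and is compact if and only if $\rho<\rho_c$. Moreover $(\alpha/\beta)^{3/2}\rho_c\to m_c$ as $\alpha/\beta^3\to\infty$.
\end{thm}

\begin{remark}
The constant $\kappa_0$ comes from a compactness argument and is not explicit. For $0.032<\alpha/\beta^3<\kappa_0$ we have only Theorems \ref{A} and \ref{B}. We do not know whether the masses of ground states always form an interval in that range.
\end{remark}

We end the introduction with the idea behind Theorem \ref{C}. Cutting a minimizer along planes and averaging is the method of Frank, Killip and Nam \cite{FKN}, adapted to smooth densities in \cite{FNV}. To reach the first splitting mass, we cut instead along level sets of $\nu\cdot(x+c\nabla\log n)$, where $n=u^2$ and $\nu$ is a unit vector. The map $x+c\nabla\log n$, known in statistics from Tweedie's formula \cite{Ef}, sends a Gaussian of variance $c$ to its centre. A Bochner-type identity in the style of \cite{BE,GS} shows that a minimizer is close enough to this situation for such cuts to be cheap. This gives an inequality satisfied by every minimizer of mass at least $0.055$. Rescaling the fragments, an idea used in \cite{FN}, we then show that every optimal split configuration violates it.

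\section{Proof of Theorem \ref{A}}

For $\eps\ge0$ put
$$\tau_\eps(\xi)=\frac{2|\xi|^2}{1+\sqrt{1+\eps|\xi|^2}},\qquad T_\eps(u)=\int\tau_\eps|\hat u|^2d\xi,$$
$$F_\eps=T_\eps+D-X,\qquad E_\eps(m)=\inf_{M(u)=m}F_\eps(u).$$
For $\eps=0$ this is \eqref{class}. For $\eps>0$ let $\tilde F_\eps=\frac2{\sqrt\eps}\|\cdot\|^2_{\dot H^{1/2}}+D-X$. With
\begin{equation}\label{scal}
N=(\beta/\alpha)^{3/2},\qquad\eps=16\beta^3/\alpha,\qquad u(x)=N^{1/2}\eps^{3/4}v(\sqrt\eps\,x),
\end{equation}
we have $\mathcal E^{\alpha,\beta}(u)-\frac12M(u)=\frac{N\eps}4F_\eps(v)$ and $\tilde{\mathcal E}^{\alpha,\beta}(u)=\frac{N\eps}4\tilde F_\eps(v)$. Thus \eqref{minim} is equivalent to the problem $E_\eps(m)$ with $m=\rho/N$. Set $m_0=0.055$ and $m_*=\rho_*/N$. We say that $m$ \emph{splits} if $E_\eps(m)=E_\eps(h)+E_\eps(m-h)$ for some $h\in(0,m)$.

The sharp Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL} and H\"older's inequality give
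\begin{equation}\label{HLS}
D(u)\le C_H\|u\|_{12/5}^4\le C_HM(u)^{\frac23}X(u),
\end{equation}
where $C_H=\frac43(4/\sqrt\pi)^{2/3}=2.2940\ldots$ Note that $C_Hm_0^{2/3}<\frac13$. Since $|\xi|^2=\tau_\eps+\frac\eps4\tau_\eps^2$, the embedding $\dot H^{1/2}\subset L^3$ gives
\begin{equation}\label{GN}
X\le C_0M^{\frac13}\|u\|^2_{\dot H^{1/2}}\le C_0M^{\frac13}\big(\sqrt{MT_\eps}+\sqrt\eps\,T_\eps\big).
\end{equation}
In particular $m_*>0$. We use the same compactness tools as \cite{BOV}.

\begin{lem}[\cite{BFV,BL}]\label{tools}
Let $u_j$ be bounded in $H^{1/2}$ with $\liminf X(u_j)>0$. Up to a subsequence and translations, $u_j\rightharpoonup u\ne0$ in $H^{1/2}$, and $G(u_j)=G(u)+G(u_j-u)+o(1)$ for $G=M,D,X$.
\end{lem}

\begin{prop}\label{basic}
{\rm(i)} Let $t>1$ and $tM(u)\le m_0$. Then
\begin{equation}\label{up}
t^{-1}F_\eps(\sqrt t\,u)\le F_\eps(u)-\delta(t)X(u),
\end{equation}
where $\delta(t)=t^{1/3}-1-\frac13(t-1)t^{-2/3}>0$. The same holds for $\tilde F_\eps$.

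{\rm(ii)} $E_\eps$ is subadditive, negative and nonincreasing on $(0,\infty)$. For $m\le m_0$ we have $E_\eps(m)\le-cm^{5/3}$, and
\begin{equation}\label{ratio}
t^{-1}E_\eps(tm)\le(1+\delta(t))E_\eps(m)\qquad\text{if }m<tm\le m_0.
\end{equation}

{\rm(iii)} If $M(u)=m$, $F_\eps(u)\le0$ and
\begin{equation}\label{reg}
C_0m^{1/3}\sqrt\eps\le\tfrac12,
\end{equation}
then $T_\eps(u)\le X(u)\le Cm^{5/3}$. The constants $c,C>0$ are universal.
\end{prop}

\begin{proof}
(i) The left side of \eqref{up} equals $F_\eps+(t-1)D-(t^{1/3}-1)X$, and $D\le\frac13t^{-2/3}X$ by \eqref{HLS}.

(ii) Subadditivity follows by placing compactly supported test functions far apart. For $m\le m_0$ we have $F_\eps\le T_0-\frac23X$, and dilating a fixed profile gives $E_\eps(m)\le-cm^{5/3}$. Negativity and monotonicity follow from these two facts. Finally \eqref{ratio} follows from \eqref{up} and $X\ge-F_\eps$.

(iii) By \eqref{GN}, $T_\eps\le X\le C_0m^{5/6}\sqrt{T_\eps}+\frac12T_\eps$.
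\end{proof}

We call a rectangle $\Pc=[\eps',\eps'']\times[0,m']$ \emph{admissible} if $T_\eps(u)$ is bounded over all $\eps,u$ with $(\eps,M(u))\in\Pc$ and $F_\eps(u)\le0$. We allow $\eps'=\eps''$.

\begin{prop}\label{cc}
Let $\Pc$ be admissible. Then $(\eps,m)\mapsto E_\eps(m)$ is continuous on $\Pc$. Suppose that $(\eps_j,M(u_j))\to(\eps,m)$ in $\Pc$, with $m>0$, and that $F_{\eps_j}(u_j)\to E_\eps(m)$. Up to a subsequence and translations, $u_j$ converges weakly to a minimizer $u$ for $E_\eps(h)$, where $0<h\le m$, and
$$E_\eps(m)=E_\eps(h)+E_\eps(m-h),\qquad F_{\eps_j}(u_j-u)\to E_\eps(m-h).$$
The problem $E_\eps(m)$ is compact if and only if $m$ does not split.
\end{prop}

\begin{proof}
The functions in the definition of admissibility are bounded in $H^{1/2}$, and on such sets $D$ and $X$ are uniformly continuous for the $L^2$ norm. Hence restricting the infimum to functions with $\operatorname{supp}\hat u\subset B(0,R)$ changes it by $o(1)$ as $R\to\infty$, locally uniformly for $m>0$. The restricted infimum is continuous in $(\eps,m)$. Continuity at $m=0$ follows from Proposition \ref{basic}(iii).

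Since $\liminf X(u_j)\ge-E_\eps(m)>0$, Lemma \ref{tools} applies. In $L^2$ we have $\tau_{\eps_j}^{1/2}\hat u_j\rightharpoonup\tau_\eps^{1/2}\hat u$ and $\tau_{\eps_j}^{1/2}\hat u\to\tau_\eps^{1/2}\hat u$. Therefore, with $h=M(u)$,
$$E_\eps(m)=F_\eps(u)+\lim F_{\eps_j}(u_j-u)\ge E_\eps(h)+E_\eps(m-h),$$
and subadditivity forces equality term by term.

If $m$ does not split, then $h=m$. Thus $M(u_j-u)$, $X(u_j-u)$ and hence $T_{\eps_j}(u_j-u)$ tend to zero. If $m$ splits, two almost minimizers moving apart form a noncompact minimizing sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $m'<\min\{m_*,m_0\}$ and choose $t>1$ with $tm'<\min\{m_*,m_0\}$. If $M(u)\le m'$, then $\tilde F_\eps(\sqrt t\,u)\ge0$, so by Proposition \ref{basic}(i)
$$F_\eps(u)+\tfrac2\eps M(u)\ge\tilde F_\eps(u)\ge\delta(t)X(u).$$
Hence $\{\eps\}\times[0,m']$ is admissible. By \eqref{ratio}, $E_\eps(m)/m$ is strictly decreasing on $(0,m']$, so $m'$ does not split. Compactness follows from Proposition \ref{cc}.

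Now suppose $m_*<m_0$. Take $v_j\ne0$ with $\tilde F_\eps(v_j)\le0$ and $M(v_j)\to m_*$, dilated so that $\|v_j\|_{\dot H^{1/2}}=1$. Then $X(v_j)\ge2/\sqrt\eps$, and Lemma \ref{tools} gives a weak limit $v\neq0$. For large $j$ we have $M(v_j-v)<m_*$, and so $\tilde F_\eps(v_j-v)\ge0$. Thus $\tilde F_\eps(v)\le0$ and $M(v)=m_*$. By continuity $\tilde F_\eps\ge0$ at mass $m_*$, so $\tilde F_\eps(v)=0$.

At mass $m_*$ we have $F_\eps+\frac2\eps M>\tilde F_\eps\ge0$, and the left side tends to zero along $\lambda^{3/2}v(\lambda x)$ as $\lambda\to\infty$. Hence $I^{\alpha,\beta}(\rho_*)=0$ and this value is not attained. For $1<t\le m_0/m_*$, Proposition \ref{basic}(i) gives $\tilde F_\eps(\sqrt t\,v)<0$. Since $F_\eps\le\tilde F_\eps$, dilation yields $E_\eps(tm_*)=-\infty$. By monotonicity the same holds for all $t>1$.

Finally let $\varphi=\frac2\pi(1+|x|^2)^{-3/2}$, so that $M(\varphi)=1$. The transform $\hat\varphi$ is a multiple of the Bessel function $K_0(|\xi|)$, and $\int\varphi^2e^{-ix\cdot\xi}dx=(1+|\xi|)e^{-|\xi|}$. Using $\int_0^\infty s^3K_0^2\,ds=\frac13$ and $\int_0^\infty s^2K_0^2\,ds=\frac{\pi^2}{32}$, we find
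$$\|\varphi\|^2_{\dot H^{1/2}}=\frac{32}{3\pi^2},\qquad D(\varphi)=\frac5{2\pi},\qquad X(\varphi)=\frac12\Big(\frac4{\pi^2}\Big)^{\frac13}.$$
If $\alpha\le0.032\beta^3$, then $2/\sqrt\eps\le\frac12\sqrt{0.032}$ and
$$m_0^{-1}\tilde F_\eps(\sqrt{m_0}\,\varphi)\le0.0967+0.0438-0.1407<0.$$
This implies $m_*<m_0$.
\end{proof}

\section{Proof of Theorem \ref{B}}

For $\eps>0$ we have, by \cite[Theorem 7.12]{LL},
$$T_\eps(u)=\frac12\iint k_\eps(x-y)|u(x)-u(y)|^2dxdy,\qquad k_\eps(x)=\frac{K_2(|x|/\sqrt\eps)}{\pi^2\eps^{3/2}|x|^2}.$$
Expanding $\tau_\eps$ at $\xi=0$ gives $\frac12\int k_\eps|x|^2=3$ and $\int k_\eps|x|^4=C\eps$. Since $T_\eps(|u|)\le T_\eps(u)$, from now on minimizers are taken nonnegative. For a minimizer $u$ we write $n=u^2$, $r=|x-y|$ and
$$\Lc(f)=\frac12\iint k_\eps(x-y)(f(x)-f(y))^2u(x)u(y)\,dxdy.$$
When $\eps=0$ we set $\Lc(f)=\int n|\nabla f|^2$.

\begin{prop}\label{cutprop}
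Let $u$ be a minimizer for $E_\eps(m)$, $\eps\ge0$. If $\theta:\R^3\to[0,\frac\pi2]$ is Lipschitz and $\chi=\sin^2\theta$, then
\begin{multline}\label{cut}
\iint\frac{\chi(x)(1-\chi(y))+\chi(y)(1-\chi(x))}r\,n(x)n(y)\\
\le\Lc(\theta)+\int\big(1-\chi^{\frac43}-(1-\chi)^{\frac43}\big)n^{\frac43}.
\end{multline}
Let $\lambda>0$ and $\psi_\lambda(s)=s\coth(s/2\lambda)\ge|s|$. For every Lipschitz $f:\R^3\to\R$,
\begin{equation}\label{slice}
\iint\frac{\psi_\lambda(f(x)-f(y))}r\,n(x)n(y)\le\frac{\Lc(f)}{4\lambda}+0.8904\,\lambda X(u).
\end{equation}
\end{prop}

\begin{proof}
By subadditivity, $F_\eps(u)\le F_\eps(u\sin\theta)+F_\eps(u\cos\theta)$. We use the localization identity
\begin{equation}\label{IMS}
T_\eps(gu)=T_\eps(g^2u,u)+\Lc(g),
\end{equation}
where $T_\eps(\cdot,\cdot)$ is the bilinear form. Together with $\Lc(\sin\theta)+\Lc(\cos\theta)\le\Lc(\theta)$, it gives \eqref{cut}.

Define $\Theta$ by $\sin^2\Theta(t)=(1+e^{-t})^{-1}$, so that $\int\Theta'^2=\frac14$. Apply \eqref{cut} to $\theta_s=\Theta((f-s)/\lambda)$ and integrate over $s\in\R$. The numerator on the left integrates to $\psi_\lambda(f(x)-f(y))$. On the right,
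$$\int(\theta_s(x)-\theta_s(y))^2ds\le\frac{(f(x)-f(y))^2}{4\lambda},\qquad\int|\nabla\theta_s|^2ds=\frac{|\nabla f|^2}{4\lambda}.$$
The coefficient of $n^{4/3}$ integrates to
$$\lambda\int_0^1\frac{1-\chi^{4/3}-(1-\chi)^{4/3}}{\chi(1-\chi)}\,d\chi=\lambda\Big(6-3\log3-\frac\pi{\sqrt3}\Big),$$
which is less than $0.8904\lambda$.
\end{proof}

Near collapse a minimizer could contain several length scales, so the width of the cut has to depend on the point.

\begin{prop}\label{multi}
If $I^{\alpha,1}(\rho)$ has a minimizer, then $\alpha\rho^2\le C(\rho+\rho^{3/2})$ with a universal constant $C$.
\end{prop}

\begin{proof}
Here we work with $\mathcal E^{\alpha,1}-\frac12M=T+\alpha D-X$, where $T=\frac14T_1$. The kernel $k=\frac14k_1$ satisfies $k\le C|x|^{-4}$ everywhere and $k\ge c|x|^{-4}$ for $|x|\le1$. Let $u$ be a minimizer and define $\Lc$ with this kernel. Then \eqref{cut} holds with a factor $\alpha$ on the left. The Euler-Lagrange equation is
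\begin{equation}\label{EL}
\tfrac12(\sqrt{1-\Delta}-1)u+2\alpha(|x|^{-1}*n)u-\tfrac43u^{\frac53}=\mu u.
\end{equation}
We have $\mu\le0$, because the infimum is nonincreasing in the mass.

\smallskip
\emph{First step: a local length scale.} Fix a small universal $\eta>0$. Consider the open balls of radius at most $1$ on which $\int n>\eta$. Their radii are bounded away from zero. Choose such balls successively, each disjoint from the earlier ones and with radius at most twice the infimum of the radii still available. The process stops after at most $\rho/\eta$ steps. Let $\Sigma$ be the set of centres.

Any ball $B(x,R)$ of the family meets a chosen ball of radius at most $2R$, so $\operatorname{dist}(x,\Sigma)<3R$. Hence the $1$-Lipschitz function $h=\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$ satisfies $\int_{B(x,h(x)/3)}n\le\eta$ for all $x$. We claim that
\begin{equation}\label{Rb}
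\Rc:=\iint\frac{k(x-y)\,r^2\,u(x)u(y)}{r+h(x)+h(y)}\le C\rho\big(1+\sqrt{\rho/\eta}\big).
\end{equation}
The points $x$ with $h(x)=1$ contribute at most $\rho\int k|x|^2$. Divide the other points into disjoint sets $\Omega_a$, $a\in\Sigma$, on which $h(x)=|x-a|$. For $x\in\Omega_a$ the kernel in \eqref{Rb} is at most $C|x-a|^{-1/2}r^{-2}|y-a|^{-1/2}$. This kernel is bounded on $L^2$ by Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$. So $\Omega_a$ contributes at most $C\|u\|_{L^2(\Omega_a)}\sqrt\rho$. Summing by Cauchy-Schwarz gives \eqref{Rb}.

\smallskip
\emph{Second step: $W:=\int hu^{8/3}\le C(\Rc+\rho)$.} Put $v=\sqrt h\,u$. We have
$$\big(\sqrt{h(x)}-\sqrt{h(y)}\big)^2\le\frac{2r^2}{r+h(x)+h(y)},$$
so $\Lc(\sqrt h)\le\Rc$. Testing \eqref{EL} with $hu$ and using \eqref{IMS}, we get $T(v)\le\frac43W+\Rc$.

Partition $\R^3\setminus\Sigma$ into Whitney cubes $Q$ with $ch\le\operatorname{diam}Q<h/3$ on $Q$. Each has mass at most $\eta$. The H\"older and Sobolev inequalities on $Q$ give
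$$\int_Qhu^{\frac83}\le\eta^{\frac13}\|v\|^2_{L^3(Q)}\le C\eta^{\frac13}\Big(\iint_{Q\times Q}\frac{|v(x)-v(y)|^2}{r^4}+\int_Qu^2\Big).$$
Thus $W\le C\eta^{1/3}(W+\Rc+\rho)$ with $C$ independent of $\eta$. We fix $\eta$ so that $C\eta^{1/3}\le\frac12$.

\smallskip
\emph{Third step: cutting.} Let $\Theta(t)=\frac\pi4(1+t)$ on $[-1,1]$, extended continuously by constants. For $\nu\in\mathbb S^2$ put $\theta_s(x)=\Theta((\nu\cdot x-s)/h(x))$. This function is Lipschitz unless $s\in\nu\cdot\Sigma$. We have
$$\int(\theta_s(x)-\theta_s(y))^2ds\le\frac{Cr^2}{r+h(x)+h(y)}.$$
To see this, assume $h(x)\ge h(y)$. The integrand vanishes outside an interval of length $r+2h(x)$, which suffices if $r\ge h(x)/2$. If $r<h(x)/2$, the two arguments of $\Theta$ differ by at most $6r/h(x)$ on that interval.

Let $\chi_s=\sin^2\theta_s$. Since $\sin^2\Theta(t)+\sin^2\Theta(-t)=1$, we have $\int(\chi_s(x)-\chi_s(y))\,ds=\nu\cdot(x-y)$. The numerator in \eqref{cut} is at least $|\chi_s(x)-\chi_s(y)|$. Integrating \eqref{cut} in $s$ and averaging in $\nu$ therefore gives $\frac12\alpha\rho^2\le C\Rc+2W$. The first two steps conclude the proof.
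\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $E_\eps(m)$ has a minimizer. We bound $m$ uniformly for all $\eps\ge0$, including $\eps=0$.

If \eqref{reg} holds, then \eqref{slice} with $f=\nu\cdot x$, averaged in $\nu$, gives $m^2\le C(m/\lambda+\lambda m^{5/3})$. The choice $\lambda=m^{-1/3}$ yields $m\le C$.

Otherwise $\eps>0$, and we use \eqref{scal} with $\beta=1$, $\alpha=16/\eps$ and $\rho=\alpha^{-3/2}m$. The failure of \eqref{reg} means that $\rho>(8C_0)^{-3}$. Proposition \ref{multi} then gives $\rho\le C\alpha^{-2}$, that is, $m\le C\alpha^{-1/2}$. This is a universal bound if $\alpha>0.032$. If $\alpha\le0.032$, then $m<m_0$ by Theorem \ref{A}.
\end{proof}

\section{Proof of Theorem \ref{C}}

Fix $\eps_1>0$ such that \eqref{reg} holds on $\Pc=[0,\eps_1]\times[0,\bar m]$. This rectangle is admissible by Proposition \ref{basic}(iii).

An \emph{optimal pair} of mass $m=m_1+m_2$ consists of two minimizers, of masses $m_1,m_2>0$, with $E_\eps(m_1)+E_\eps(m_2)=E_\eps(m)$. For a pair, the quantities $T_\eps,D,X,F_\eps$ are summed over its two members. For a function or a pair of mass $m$ we define $\mu$ by
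$$m\mu=F_\eps+D-\tfrac13X.$$
Multiplying by $\sqrt{m'/m}$ and using the convexity of $t^{4/3}$, we obtain
\begin{equation}\label{semi}
E_\eps(m')\le F_\eps+\mu(m'-m)+\frac D{m^2}(m'-m)^2\qquad\text{for all }m'\ge0.
\end{equation}
For functions of negative energy and parameters in $\Pc$, we have $D\le Cm^2$ by \eqref{HLS} and Proposition \ref{basic}(iii).

\begin{prop}\label{first}
There is $h_0>0$ such that, if $(\eps,m)\in\Pc$, $0<h<m$ and $E_\eps(m)=E_\eps(h)+E_\eps(m-h)$, then $h\ge h_0$. For each $\eps\le\eps_1$ there is a least mass $m_c(\eps)\in[m_0,\bar m]$ that splits, and there is an optimal pair of that mass.
\end{prop}

\begin{proof}
We may assume $2h\le\min\{m,m_0\}$. By \eqref{ratio}, subadditivity, and \eqref{semi} applied to almost minimizers of mass $m-h$,
\begin{align*}
ch^{5/3}&\le2E_\eps(h)-E_\eps(2h)\\
&\le E_\eps(m)+E_\eps(m-2h)-2E_\eps(m-h)\le Ch^2.
\end{align*}
This gives $h_0$. By continuity, the set of splitting masses in $[0,\bar m]$ is then closed. It contains $\bar m$, where there is no minimizer, and by \eqref{ratio} it contains no mass below $m_0$. The two fragments of its least element do not split, so they have minimizers by Proposition \ref{cc}.
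\end{proof}

For the rest of this section $\eps=0$, $T=T_0$ and $m_c=m_c(0)$. Stationarity under dilations shows that a minimizer or an optimal pair satisfies $2T=X-D$ and $E_0(m)=-T$. To either of them we attach the numbers
$$\omega=\frac Tm,\qquad z=\frac D{2T},\qquad Y=\frac{0.677\,m}{2\sqrt\omega}.$$
Then $X=2T(1+z)$ and $\mu=-\frac\omega3(5-4z)$. Multiplying by $\sqrt t$ and optimizing over dilations gives
\begin{equation}\label{Phi}
-E_0(tm)\ge T\,\Phi_z(t),\qquad\Phi_z(t)=t^{\frac53}\big(1+z-zt^{\frac23}\big)_+^2.
\end{equation}
Since $E_0(m)\le2E_0(m/2)$, we have $2\Phi_z(\frac12)\le1$, and therefore
\begin{equation}\label{zmax}
z\le\frac{2^{1/3}-1}{1-2^{-2/3}}<0.71.
\end{equation}
We shall show that the line $Y=0.301+1.017z$ separates minimizers of mass at least $m_0$ from optimal pairs.

\begin{prop}\label{boch}
Let $u$ be a minimizer of mass $m\ge m_0$. Then $u>0$ and $\ell=\log n$ has bounded derivatives of every positive order. With $\sigma^2=3/(4\omega)$,
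$$J:=\int n|\nabla^2\ell|^2\le\frac78(1+z)\,\frac{3m}{\sigma^4}.$$
\end{prop}

\begin{proof}
Let $\phi=|x|^{-1}*n\in L^\infty$ and $w=n^{1/3}$. We have
\begin{equation}\label{EL0}
\Delta u=(2\phi-\tfrac43w-\mu)u.
\end{equation}
Hence $u\in H^2\subset L^\infty$ and the coefficient is bounded. Harnack's inequality gives $u>0$ and $\sup_{B(x,1)}u\le Cu(x)$. Interior estimates and induction then give $|\nabla^iu|\le C_iu$ for all $i$. This proves the first assertion. Since $n\in L^1\cap L^\infty$, it also justifies the integrations by parts below.

\smallskip
\emph{First step: $J\le X/(768\pi\gamma^2)$ with $\gamma=0.349$.} Write $H=\nabla^2\ell$, $L=-\Delta\ell$ and $g=|\nabla\ell|^2$. Integrating the divergences of $ng\nabla\ell$, $n(H\nabla\ell+L\nabla\ell)$ and $nw\nabla\ell$, we get
\begin{gather}
\int nH\nabla\ell\cdot\nabla\ell=\frac12\int n(Lg-g^2),\notag\\
J=\int n\Big(L^2-\frac32Lg+\frac12g^2\Big),\label{J1}\\
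Z:=\int nwL=\frac43\int nwg.\notag
\end{gather}
Let $H_0$ and $G_0$ be the traceless parts of $H$ and $\nabla\ell\otimes\nabla\ell$. Expanding $\int n|H_0-0.09\,G_0|^2\ge0$ gives
\begin{equation}\label{J2}
J\ge\int n\Big(\frac13L^2+0.15\,Lg-0.0954\,g^2\Big).
\end{equation}
Adding twice \eqref{J1} to nine times \eqref{J2}, we obtain
$$11J\ge\int n(5L^2-1.65\,Lg+0.1414\,g^2)\ge5\int n(L-0.165\,g)^2.$$
Now $\int nw(L-0.165g)=0.87625\,Z$ and $\frac5{11}(0.87625)^2>\gamma$. With $Q=\int n^2$, the Cauchy-Schwarz inequality gives
$$\gamma Z^2\le J\int n^{5/3}\le J\sqrt{XQ}.$$
Next multiply \eqref{EL0} by $2\Delta n/u$ and integrate. We have $\Delta n=n(g-L)$, $2\Delta u/u=\frac g2-L$ and $\Delta\phi=-4\pi n$. So \eqref{J1} yields $J+16\pi Q=\frac23Z$. By the arithmetic-geometric mean inequality,
$$256\,(J/3)^3\,16\pi Q\le(J+16\pi Q)^4\le\frac{16}{81\gamma^2}J^2XQ,$$
which is the claimed bound.

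\smallskip
\emph{Second step: $\omega\ge0.001463$.} For a Gaussian density of mass $h$ and covariance $b^2\,\mathrm{Id}$,
$$T=\frac{3h}{4b^2},\qquad D=\frac{h^2}{\sqrt\pi\,b},\qquad X=\Big(\frac{27}{128\pi}\Big)^{\frac12}\frac{h^{4/3}}b.$$
Put $s=(128/27)^{1/2}h^{2/3}$ and $s_*=2-2^{2/3}$. Since $m\ge m_0$, we can choose $h=m/2^i$, with an integer $i\ge0$, so that $2^{-2/3}s_*\le s\le s_*$. On this interval $s(1-s)^2$ is smallest at the two endpoints, where it equals $0.14236\ldots$ Subadditivity and optimization in $b$ give
$$\omega\ge\frac1{3\pi}\Big(\frac{27}{128}\Big)^{\frac32}s(1-s)^2\ge0.001463.$$
Combining the two steps, $\dfrac{J\sigma^4}{3m}\le\dfrac{1+z}{2048\pi\gamma^2\omega}\le0.873(1+z)$.
\end{proof}

\begin{prop}\label{single}
Every minimizer of mass $m\ge m_0$ satisfies
$$Y\le0.301+1.017z.$$
\end{prop}

\begin{proof}
Let $V(x)=x+0.7\sigma^2\nabla\ell(x)$, which is Lipschitz. We apply \eqref{slice} with $f=\nu\cdot V$ and $\lambda=\sigma/4$, and average over $\nu\in\mathbb S^2$. Since $\int nL=4T=3m/\sigma^2$, the average of $\Lc(f)$ is
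\begin{align}
\frac13\int n|\mathrm{Id}+0.7\sigma^2H|^2&=m-1.4m+0.49\frac{\sigma^4J}3\notag\\
&\le m\big(0.42875(1+z)-0.4\big).\label{cost}
\end{align}

To estimate the left side of \eqref{slice} we use
\begin{equation}\label{coth}
\int_0^Rs\coth s\,ds\ge R\sqrt{1+\tfrac29R^2}.
\end{equation}
Indeed, put $v=s^2/9$. From $\sinh s\le se^{s^2/6}$ we get $(s\coth s)^2\ge9v+e^{-3v}$. The square of the derivative of $s\sqrt{1+2s^2/9}$ is $8v+(1+2v)^{-1}$. So it suffices that $(1+2v)e^{-3v}\ge(1-2v)(1+v)$. This is clear for $v\ge\frac12$, and otherwise follows from $\log\frac{1+2v}{1-2v}\ge4v$.

Define
$$\zeta(r)=\frac r{\sqrt{r^2+(2.8\sigma)^2}},\qquad q=\sqrt{1-\zeta^2}.$$
By \eqref{coth}, the average of $\psi_\lambda(f(x)-f(y))$ is at least
$$\sqrt{4\lambda^2+\tfrac29|V(x)-V(y)|^2}\ge2\lambda q+\frac{\sqrt2}3\,\zeta\,\frac{x-y}r\cdot(V(x)-V(y)).$$
We insert this in \eqref{slice} and integrate by parts, using $n\nabla\ell=\nabla n$. The averaged left side is at least
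\begin{multline*}
\frac{\sqrt2}3\iint\Big(\zeta-1.4\sigma^2\frac{(r\zeta)'}{r^2}+\frac{3\sqrt2}4\,\frac{\sigma q}r\Big)n(x)n(y)\\
=\frac{\sqrt2}3\iint\Big(1-\frac\sigma r\,q\,b(\zeta)\Big)n(x)n(y),
\end{multline*}
where
$$b(\zeta)=\frac{2.8\,\zeta}{1+\zeta}+1-\frac{\zeta^2}2-\frac{3\sqrt2}4.$$
As functions of $\zeta\in[0,1)$, $b$ is concave and $1/q$ is convex. Their tangent lines at $\zeta=0.55$ show that $b\le0.444+0.616\zeta\le0.655/q$. Together with \eqref{cost}, this gives
$$\frac{\sqrt2}3\big(m^2-0.655\,\sigma D\big)\le\frac m\sigma\big(0.42875(1+z)-0.4\big)+0.2226\,\sigma X.$$
Since $\sigma^2D=\frac32mz$ and $\sigma^2X=\frac32m(1+z)$, we get $m\sigma\le0.7693+2.6004z$. It remains to note that $Y=0.677\,m\sigma/\sqrt3$.
\end{proof}

For pairs we need two lemmas. The first explains the constant in $Y$.

\begin{lem}\label{choq}
For $u\in H^1(\R^3)$ we have $D\le0.677\,M^{3/2}T^{1/2}$.
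\end{lem}

\begin{proof}
By dilation we may assume $T=M/3$, so that $(M+T)^2=\frac{16\sqrt3}9M^{3/2}T^{1/2}$. Beckner's sharp Hausdorff-Young inequality \cite{Be} gives
$$\|u\|_{12/5}^4\le\frac1{2\pi}\Big(\frac{12}7\Big)^{\frac72}\Big(\frac5{12}\Big)^{\frac52}\|\hat u\|^4_{12/7}\le0.11765\,\|\hat u\|_{12/7}^4.$$
By H\"older's inequality and $\int(1+|\xi|^2)^{-6}d\xi=7\pi^2/128$, we have $\|\hat u\|^4_{12/7}\le0.8142\,(M+T)^2$. Now use \eqref{HLS}; the product of the constants is less than $0.677$.
\end{proof}

\begin{lem}\label{table}
If $0\le z\le0.71$ and $0<t\le1$, then
$$\max\{\Phi_z(t),\ \Phi_z(1+t)-1\}\ge\tfrac4{15}(5-4z)\,t.$$
\end{lem}

\begin{proof}
We must show that one of
\begin{align*}
A(z,t)&=t^{-1}\Phi_z(t)-\tfrac4{15}(5-4z),\\
B(z,t)&=t^{-1}(\Phi_z(1+t)-1)-\tfrac4{15}(5-4z)
\end{align*}
is nonnegative.

The function $A$ increases with $z$. Moreover $\sqrt{\Phi_z(t)/t}$ is concave in $t^{1/3}$, and $A(z,1)>0$ for $z>\frac5{16}$. So if $z_->\frac5{16}$ and $A(z_-,t_0)\ge0$, then $A\ge0$ for $z\ge z_-$ and $t_0\le t\le1$.

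The function $B$ decreases with $z$. Indeed, with $p=(1+t)^{2/3}\in[1,2^{2/3}]$ we have $p-1\ge\frac23t(1+t)^{-1/3}$, and hence
$$-\partial_z\Phi_z(1+t)\ge\tfrac43t\,p^2(2-p)\ge\tfrac43t>\tfrac{16}{15}t.$$
Also $\Phi_z''(1+t)$ has the sign of $5-28d+27d^2$, where $d=zp/(1+z)$. For $0.37\le z\le0.71$ we have $0.27\le d\le0.66$, so $\Phi_z$ is concave on $[1,2]$ and $B(z,\cdot)$ decreases. So if $z_+\in[0.37,0.71]$ and $B(z_+,t_0)\ge0$, then $B\ge0$ for $z\le z_+$ and $t\le t_0$.

The value $B(0.37,1)>0.006$ settles $z\le0.37$. The other values of $z$ are covered by the intervals $[z_-,z_+]$ in the following table.
$$\begin{array}{c|cccccc}
z_-&0.37&0.415&0.465&0.52&0.59&0.68\\
z_+&0.415&0.465&0.52&0.59&0.68&0.71\\
t_0&0.77&0.60&0.46&0.34&0.24&0.20\\ \hline
A(z_-,t_0)&0.003&0.001&0.003&0.002&0.012&0.108\\
B(z_+,t_0)&0.005&0.002&0.004&0.004&0.003&0.013
\end{array}$$
The entries of the last two rows are rounded down.
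\end{proof}

\begin{prop}\label{pair}
Every optimal pair satisfies $Y>0.301+1.017z$.
\end{prop}

\begin{proof}
Index the two members so that $m_1\le m_2$, and let $\omega_i,z_i,\mu_i$ be their parameters. Put $t=m_1/m_2$ and $\vartheta=m_1/m\le\frac12$. Transferring mass between the members cannot lower the energy. So \eqref{semi} gives $\mu_1=\mu_2=\mu$, that is,
\begin{equation}\label{mu}
\omega_1(5-4z_1)=\omega_2(5-4z_2)=\omega(5-4z).
\end{equation}
Apply \eqref{Phi} to the second member, with target masses $m_1$ and $m$. By \eqref{zmax} and Lemma \ref{table},
$$m_1\omega_1\ge m_2\omega_2\max\{\Phi_{z_2}(t),\Phi_{z_2}(1+t)-1\}\ge\tfrac4{15}m_1\omega_2(5-4z_2).$$
With \eqref{mu}, this gives $z_1\ge\frac5{16}$. Lemma \ref{choq} for the first member and \eqref{mu} now yield
$$Y\vartheta\ge z_1\sqrt{\frac{\omega_1}\omega}=z_1\sqrt{\frac{5-4z}{5-4z_1}}\ge\frac5{16}\sqrt{\frac{4(5-4z)}{15}}=:a(z).$$
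In particular $Y\ge2a$. If $z\le\frac5{16}$, then $Y\ge0.625>0.301+1.017z$.

Let $\frac5{16}\le z\le0.71$, so that $a\le z$. Lemma \ref{choq} for both members and the Cauchy-Schwarz inequality give $z^2\le Y^2(\vartheta^3+(1-\vartheta)^3)$. Since $a/Y\le\vartheta\le\frac12$, we get $z^2\le Y^2-3aY+3a^2$, and so
$$Y\ge\tfrac32a+\sqrt{z^2-\tfrac34a^2}.$$
On $0\le a\le z$ the right side is concave in $(z,a)$ and nondecreasing in $a$. Since $a(z)$ is concave, it is a concave function of $z$, and it suffices to check the endpoints. At $z=\frac5{16}$ and $z=0.71$ it is at least $0.625$ and $1.035$ respectively, while $0.301+1.017z$ is less than $0.619$ and $1.024$.
\end{proof}

The minimizer at the threshold comes from the next result, in which we again allow $\eps>0$.

\begin{prop}\label{tight}
Let $u_j$ be minimizers for $E_{\eps_j}(m_j)$, where $(\eps_j,m_j)\to(\eps,m)$ in $\Pc$ and $m>0$. Up to a subsequence and translations, $u_j$ converges in $L^2$ to a minimizer for $E_\eps(m)$, and $D$, $X$, $\mu$ converge as well.
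\end{prop}

\begin{proof}
Apply Proposition \ref{cc} to $u_j$ and then to the successive remainders. By Proposition \ref{first}, each step exhausts the mass or removes at least $h_0$. We obtain finitely many nonzero minimizers $u^1,\dots,u^p$ such that
$$u_j=\sum_{i=1}^pu^i(\cdot-x_j^i)+o(1)\ \text{ in }L^2,\qquad|x_j^i-x_j^{i'}|\to\infty\ \ (i\ne i').$$
Since $u_j$ is bounded in $H^{1/2}$, it suffices to show that $p=1$.

Suppose $p\ge2$. We may assume that $R_j=|x_j^1-x_j^2|$ is the least distance between the centres. For fixed $R$ apply \eqref{slice} to
$$f_j(x)=\min\{(|x-x_j^1|-R)_+,\ R_j/2\}.$$
For large $j$ this $1$-Lipschitz function is constant on each ball $B(x_j^i,R)$. Let $U_j=\bigcup_iB(x^i_j,R/2)$. From $2u_j(x)u_j(y)\le u_j(x)^2+u_j(y)^2$ and the moments of $k_{\eps_j}$ we get
$$\Lc(f_j)\le3\int_{\R^3\setminus U_j}u_j^2+CR^{-2}.$$
On $B(x_j^1,R)\times B(x_j^2,R)$ we have $|f_j(x)-f_j(y)|/r\to\frac12$. Letting $j\to\infty$ and then $R\to\infty$, we obtain $M(u^1)M(u^2)\le C\lambda$ for every $\lambda>0$. This is impossible.
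\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{cc}, the problem is compact for $m<m_c$ and is not compact at $m_c$. Proposition \ref{tight} gives a minimizer at $m_c$.

Suppose there is a minimizer of mass $m'>m_c$, with parameters $Y',z'$. Let $Y,z$ be the parameters of an optimal pair of mass $m_c$, and put $p=(m'/m_c)^{2/3}>1$. Applying \eqref{Phi} in both directions and taking square roots, we get
$$\frac p{Y'}\ge\frac{1-z(p-1)}Y,\qquad\frac1Y\ge\frac{p+z'(p-1)}{Y'}.$$
The second inequality gives $Y'>Y$, and the sum of the two gives $z'/Y'\le z/Y$. Propositions \ref{single} and \ref{pair} now imply
$$1\le\frac{0.301+1.017z'}{Y'}\le\frac{0.301+1.017z}Y<1,$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Dthm}}

We first show that the splitting mass is continuous at $\eps=0$.

\begin{lem}\label{conv}
For $\eps\le\eps_1$ there is a minimizer at every mass $m\le m_c(\eps)$. Moreover $m_c(\eps)\to m_c$ as $\eps\to0$.
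\end{lem}

\begin{proof}
Existence follows from Propositions \ref{cc} and \ref{tight}. Let $m$ be a limit point of $m_c(\eps)$ as $\eps\to0$. By continuity and the bound $h\ge h_0$ in Proposition \ref{first}, $m$ splits for $E_0$, so $m\ge m_c$. By Proposition \ref{tight}, $E_0(m)$ has a minimizer, so $m\le m_c$ by Theorem \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
With the notation \eqref{scal}, put $\rho_c=Nm_c(\eps)$. By Lemma \ref{conv} and Proposition \ref{cc}, it remains to exclude minimizers of mass larger than $m_c(\eps)$ when $\eps$ is small.

Suppose that $\eps_j\to0$ and that $u_j$ is a minimizer for $E_{\eps_j}(m_j)$ with $m_j>c_j:=m_c(\eps_j)$. By Theorem \ref{B}, $m_j<\bar m$. By Proposition \ref{tight}, we may assume that $u_j$ converges to a minimizer $u$ of the classical problem. Its mass is $m_c$, by Lemma \ref{conv} and Theorem \ref{C}. In particular $m_j-c_j\to0$.

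Let $P_j$ be an optimal pair for $E_{\eps_j}(c_j)$. Its members have mass at least $h_0$. By Proposition \ref{tight}, we may assume that they converge to the members of an optimal pair $P$ for $E_0(m_c)$.

The minimizer $u$ and the pair $P$ have the same mass and energy, and hence the same $\omega$ and $Y$. Propositions \ref{single} and \ref{pair} give $z(u)>z(P)$, that is,
\begin{equation}\label{gap}
\mu(u)>\mu(P).
\end{equation}
On the other hand, apply \eqref{semi} to $P_j$ with $m'=m_j$ and to $u_j$ with $m'=c_j$. Adding the two inequalities and dividing by $m_j-c_j>0$, we get
$$\mu(u_j)-\mu(P_j)\le C(m_j-c_j)\to0.$$
This contradicts \eqref{gap}.
\end{proof}

\end{document}
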